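\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathsf R}
\newcommand{\C}{\mathsf C}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\im}{\mathrm i}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\Ind}{\mathfrak R}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Repad}{\mathbf{Rep}^{\mathrm{ad}}}
\newcommand{\sRep}{{}^*\textrm{-}\mathsf{Rep}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\SP}[1]{\langle #1\rangle}
\newcommand{\BSP}[1]{{}_{\B}\langle #1\rangle}
\newcommand{\axiom}[1]{\textbf{#1}}

\newtheorem{lemma}{Lemma}[section]
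\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Change of Ordered Rings, Algebraic Rieffel Induction,
and a Characterization of Formal Morita Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\R$ be an ordered ring. Bursztyn and Waldmann proved that a
non-degenerate equivalence bimodule between two $^*$-algebras over
$\R(\im)$ induces an equivalence of their categories of
$^*$-representations on pre-Hilbert spaces. We turn this implication
into a characterization by letting the ground ring run through the
ordered extensions of $\R$. Two idempotent $^*$-algebras with faithful
$^*$-representations are formally Morita equivalent if and only if their
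representation categories are linearly equivalent, compatibly with
extension of scalars. Every such equivalence is Rieffel induction by an
essentially unique equivalence bimodule. No unit, approximate identity or
faithful positive functional is needed, and $\R$ is arbitrary. The result
follows from an Eilenberg--Watts theorem for algebraic Rieffel induction.
For functors that also commute with classical limits, it suffices to know
them on adjointable isometries. Extension of scalars cannot be omitted,
even for finitely generated unital complex $^*$-algebras with faithful
states.
\end{abstract}

\tableofcontents

\section{Introduction and motivation}

Morita's theorem for unital rings has two halves. An invertible bimodule
gives an equivalence of module categories, and every equivalence arises
in this way. The second half is a consequence of the description of
tensor functors by Eilenberg and Watts \cite{Eil,Watts}.

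For $^*$-algebras over $\C=\R(\im)$, with $\R$ an ordered ring, the first
half is due to Bursztyn and Waldmann \cite[Thm.~5.10]{BW}. They defined
formal Morita equivalence by the existence of an equivalence bimodule.
They showed that Rieffel induction by a non-degenerate such bimodule is an
equivalence $\sRep(\A)\to\sRep(\B)$ between the categories of strongly
non-degenerate $^*$-representations on pre-Hilbert spaces. In \cite{BW05}
they extended this to representations on pre-Hilbert modules over an
auxiliary $^*$-algebra, and identified the invertible bimodules. They also
showed that the converse fails, using algebras without faithful
$^*$-representations \cite[Cor.~5.20]{BW}, \cite{BW01}.

Results corresponding to the second half exist for other kinds of
modules. Rieffel \cite{Rie} treated normal representations of
$W^*$-algebras. Blecher \cite{Ble} characterized strong Morita equivalence
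of $C^*$-algebras by operator modules, since Hilbert space
representations do not suffice. Ara \cite{Ara} characterized Morita
$^*$-equivalence of rings with involution, where positivity plays no role.
None of these characterizes formal Morita equivalence by representations
on pre-Hilbert spaces.

In this paper we obtain such a characterization. The structure we add is
the possibility of enlarging the ordered ring, as one does when passing
from $\mathbb R$ to $\mathbb R[[\lambda]]$. Let $\Rep(\A)$ be the category
of representations of $\A$ on pre-Hilbert spaces over all ordered
extensions of $\R$, with isometric intertwiners. Our main result,
Theorem~\ref{Morita}, reads as follows.
\begin{quote}\em
Two idempotent $^*$-algebras $\A,\B$ with faithful $^*$-representations
are formally Morita equivalent if and only if there is a linear
equivalence $\Rep(\A)\to\Rep(\B)$ over the category of ordered extensions.
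Every such equivalence is Rieffel induction by an equivalence bimodule.
\end{quote}
Only commutative, totally ordered coefficient rings occur. Thus the
pre-Hilbert module $\A$ over itself, on which one would like to evaluate
the functor, is not available, and the algebra-valued inner product has to
be recovered from scalar ones.

Several ingredients have precedents. Netzer and Thom \cite{NT} used
representations over real closed extension fields, and infinitesimally
weighted sums of functionals, to prove Positivstellens\"atze. Meyer
\cite{Mey} determines $C^*$-hulls by requiring compatibility with
isometric intertwiners and with change of the coefficient $C^*$-algebra.
Recovering a bimodule by applying a functor to the maps $a\mapsto a\psi$
is the classical device of \cite{Eil,Watts}, used also in \cite{Ble}.
Evaluation at a generic point is familiar from polynomial laws
\cite{Roby}, and Section~\ref{AdSec} uses the Rees module of a submodule.

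In Section~\ref{RepSec} we define $\Rep(\A)$ and extend Rieffel induction
to it. In Section~\ref{ExtSec} we show that a linear functor which is
given on isometries and preserves orthogonal sums extends to all module
maps (Proposition~\ref{Extension}). The reason is that every module map
becomes a contraction when multiplied by an infinitesimal.
Section~\ref{EWSec} contains the Eilenberg--Watts theorem,
Theorem~\ref{EW}. We deduce the main result in Section~\ref{MoritaSec},
together with a version without faithfulness assumptions,
Corollary~\ref{NoFaith}. Section~\ref{AdSec} treats adjointable isometries,
the morphisms used in \cite{BW05}, see Theorem~\ref{AdTheo}. In
Section~\ref{ExSec} we show that neither extension of scalars nor
idempotency can be dropped. Proposition~\ref{Counter} is an example of the
kind asked for in \cite[Sect.~10]{BW}.

\smallskip
\begin{small}
Notation: Inner products are linear in the second argument, and
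$\|\psi\|^2=\SP{\psi,\psi}$. The quotient field of an ordered ring $\sS$
is $\hat\sS$. The rings $\sS[t]$ and $\sS[t^{\pm1}]$ are always ordered by
the sign of the lowest non-zero coefficient. Except in
Remark~\ref{NonIdem}, all $^*$-algebras are \emph{idempotent}, i.e.\
spanned by products. Numbers in \cite{BW} refer to the arXiv version.
\end{small}

\section{Representations over ordered extensions and Rieffel induction}
\label{RepSec}

An \emph{extension} of $\R$ is an ordered ring $\sS$ containing $\R$ as an
ordered subring. A \emph{homomorphism} $\varphi:\sS\to\sT$ of extensions
is an $\R$-algebra map with $\varphi(s)\ge0$ for $s\ge0$. We extend it to
$\sS(\im)$, and call it an \emph{embedding} if it is injective.

Let $\mathcal P_n(\A)$ be the set of Hermitian matrices $a\in M_n(\A)$
such that
\begin{equation}\label{Pos}
 \sum\nolimits_{k,l}\SP{\psi_k,a_{kl}\psi_l}\ge0
\end{equation}
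for all vectors $\psi_1,\dots,\psi_n$ in all $^*$-representations of $\A$
on pre-Hilbert spaces over $\C$.

\begin{definition}
A representation of $\A$ over $\sS$ is a pre-Hilbert space $\fH$ over
$\sS(\im)$ with a $\C$-linear $^*$-representation of $\A$ such that
$\A\fH=\fH$, and such that \eqref{Pos} holds in $\fH$ for all $n$ and all
$a\in\mathcal P_n(\A)$.
\end{definition}

The last condition is a form of Powers' complete strong positivity
\cite{Pow}. It is empty for $\sS=\R$, so the representations over $\R$ are
exactly the objects of $\sRep(\A)$.

An \emph{intertwiner} is any $\sS(\im)$-linear $\A$-module map between
representations over $\sS$. A \emph{subrepresentation} is an
$\sS(\im)$-submodule $\fN$ with $\A\fN=\fN$. Ranges of intertwiners and
sums of subrepresentations are subrepresentations. Direct sums are
algebraic and orthogonal.

For an embedding $\sS\to\sT$, let $\fH_\sT$ be $\sT\otimes_\sS\fH$ modulo
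null vectors. A positive matrix over $\sS(\im)$ is a positive combination
of Hermitian squares over $\hat\sS(\im)$ by \cite[Cor.~A.6]{BW}, so it
stays positive over $\sT(\im)$. Hence $\fH_\sT$ is a representation over
$\sT$ containing $\fH$. Intertwiners $f$ extend to intertwiners $f_\sT$.
For example, $\fH_{\sS[t]}=\fH[t]$.

\begin{definition}
The objects of $\Rep(\A)$ are the pairs $(\sS,\fH)$, with $\fH$ a
representation over $\sS$. A morphism $(\sS,\fH)\to(\sT,\fK)$ is an
embedding $\varphi:\sS\to\sT$ together with an $\A$-module map
$u:\fH\to\fK$ such that $\SP{u\psi,u\chi}=\varphi(\SP{\psi,\chi})$.
\end{definition}

Every morphism is the canonical map $\fH\to\fH_\sT$ followed by an
isometric intertwiner. All \emph{functors} $F:\Rep(\A)\to\Rep(\B)$ are
required to preserve $\sS$ and $\varphi$. The components of an
\emph{isomorphism} of functors are required to have $\varphi=\id$, so they
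are unitary intertwiners. \emph{Equivalences} are understood accordingly.
We consider the following properties.
\begin{description}
\item[F1)] $F(z\,\id)=z\,\id$ for all $z\in\sS(\im)$ with $\bar zz=1$.
\item[F2)] If the ranges of a family of morphisms $u_k$ into $(\sT,\fK)$
span $\fK$ over $\sT$, then the ranges of the $F(u_k)$ span $F(\fK)$.
\item[F2')] \axiom{F2} holds for pairs of morphisms with orthogonal ranges.
\end{description}
A functor with \axiom{F1} is called \emph{linear}. Property \axiom{F2}
replaces right exactness and preservation of direct sums.

We recall the bimodules of \cite[Sects.~3 and 5]{BW}. An \emph{inner
product} on a $(\B$-$\A)$-bimodule $\fX$ is a $\C$-sesquilinear
$\A$-valued map satisfying
\[
 \SP{x,y}^*=\SP{y,x},\qquad \SP{x,ya}=\SP{x,y}a,\qquad
 \SP{x,by}=\SP{b^*x,y}.
\]
It is \emph{positive} if $\omega(\SP{x,x})\ge0$ for all positive
functionals $\omega$, and \emph{full} if its values span $\A$. It has
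property \axiom{P} if all Gram matrices $(\SP{x_k,x_l})$ lie in
$\mathcal P_n(\A)$.

An \emph{equivalence bimodule} is a bimodule $\fX$ such that both $\fX$
and the conjugate $(\A$-$\B)$-bimodule $\bar\fX$ carry positive full inner
products with \axiom{P}, and such that $\BSP{x,y}:=\SP{\bar x,\bar y}$
satisfies $\BSP{x,y}z=x\SP{y,z}$. If one exists, $\A$ and $\B$ are
\emph{formally Morita equivalent}.

By an \emph{induction bimodule} we mean a bimodule with
$\B\fX=\fX=\fX\A$ and a positive inner product with \axiom{P}, such that
$\SP{\fX,x}=0$ implies $x=0$.

\begin{lemma}\label{PosLem}
Let $\fX=\fX\A$ carry an inner product whose Gram matrices satisfy
\eqref{Pos} in all objects of $\sRep(\A)$. Then it has property
\axiom{P}, and its Gram matrices are positive elements of $M_n(\A)$. In
particular, it is positive.
\end{lemma}
\begin{proof}
Write $x_j=\sum_ky_ka_{kj}$ and $r_k=(a_{k1},\dots,a_{kn})$. The Gram
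matrix of the $x_j$ is $\sum r_k^*\SP{y_k,y_l}r_l$. Its positivity in a
$^*$-representation $\fH$ therefore follows from \eqref{Pos} for the $y_k$
in $\A\fH$, which is an object of $\sRep(\A)$. This proves \axiom{P}. If
$\Omega$ is a positive functional on $M_n(\A)$, the rows in $\A^n$ with
the product $\Omega(r^*r')$ give a $^*$-representation of $\A$ after
dividing by null vectors. Applying \axiom{P} to it gives
$\Omega(\sum r_k^*\SP{y_k,y_l}r_l)\ge0$.
\end{proof}

Suppose $\fX$ has property \axiom{P}, and let $\fH$ be a representation
over $\sS$. The product
$\SP{x\otimes\psi,y\otimes\chi}=\SP{\psi,\SP{x,y}\chi}$ on
$\fX\otimes_\A\fH$ is positive semi-definite by \eqref{Pos}. Let
$\Ind_\fX(\fH)$ be the quotient by the null vectors. The vector
$\sum x_k\otimes\psi_k$ is null exactly when $\sum\SP{y,x_k}\psi_k=0$ for
all $y$. Hence $1\otimes f$ is defined for all intertwiners and all
morphisms $f$.

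\begin{proposition}\label{Forward}
If $\fX$ is an induction bimodule or an equivalence bimodule, then
$\Ind_\fX:\Rep(\A)\to\Rep(\B)$ is a functor with \axiom{F1} and
\axiom{F2}. In the second case it is an equivalence.
\end{proposition}
\begin{proof}
For $b\in\mathcal P_n(\B)$, the matrix with entries
$\SP{x_{kp},b_{kl}x_{lq}}$, indexed by $(k,p)$ and $(l,q)$, is positive in
all $^*$-representations of $\A$ over $\C$. Indeed, these induce
$^*$-representations of $\B$. So \eqref{Pos} holds in $\Ind_\fX(\fH)$.

Next, $\B\,\Ind_\fX(\fH)=\Ind_\fX(\fH)$. For an induction bimodule this is
clear. For an equivalence bimodule it follows from fullness and
$x\otimes\SP{y,z}\psi=\BSP{x,y}z\otimes\psi$. Properties \axiom{F1} and
\axiom{F2} are immediate.

For an equivalence bimodule, as in \cite[Lem.~5.7]{BW}, the map
$\bar x\otimes y\otimes\psi\mapsto\SP{x,y}\psi$ is an isometric
intertwiner $\Ind_{\bar\fX}\Ind_\fX(\fH)\to\fH$. It is onto by fullness,
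and it commutes with all morphisms. The same holds with $\fX$ and
$\bar\fX$ exchanged.
\end{proof}

\section{From isometries to arbitrary intertwiners}
\label{ExtSec}

Throughout this section, $F:\Rep(\A)\to\Rep(\B)$ satisfies \axiom{F1} and
\axiom{F2'}. By \axiom{F1}, $F(0)=0$. By \axiom{F2'}, with one morphism
starting at $0$, we may identify $F(\fH_\sT)=F(\fH)_\sT$.

The images under $F$ of the two inclusions into $\fH\oplus\fK$ have ranges
in the $\pm1$-eigenspaces of the unitary $F(\id\oplus-\id)$. These ranges
are thus orthogonal, and by \axiom{F2'} they span. So we may also identify
\begin{equation}\label{Sum}
 F(\fH\oplus\fK)=F(\fH)\oplus F(\fK),\qquad F(u\oplus v)=F(u)\oplus F(v).
\end{equation}

Call an intertwiner $f:\fH\to\fK$ a \emph{contraction} if it has a
\emph{dilation}, i.e.\ an isometric intertwiner
$(f,f'):\fH\to\fK\oplus\fK'$. Define $F(f)$ to be the first component of
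$F(f,f')$. This is independent of the dilation: we may replace $\fK'$ by
$f'(\fH)$, which $f$ determines up to a unitary.

Composing dilations gives $F(gf)=F(g)F(f)$. Extending scalars in a
dilation gives $F(f_\sT)=F(f)_\sT$. The projections of a direct sum are
contractions dilated by the identity, so $F$ maps them to the projections.
Hence $F$ acts entrywise on contractions between finite direct sums.

\begin{lemma}\label{FieldLem}
Let $\sS$ be a field. Call $f$ bounded if $cf$ is a contraction for some
$c>0$. Then $F(f):=c^{-1}F(cf)$ defines an $\sS(\im)$-linear functor on
bounded intertwiners.
\end{lemma}
\begin{proof}
A scalar $c$ with $\bar cc\le1$ is a contraction, as one sees by rescaling
the product of $\fH$ by $1-\bar cc$. The map
$(\psi,\chi)\mapsto\frac12(\psi+\chi,\psi+\chi,\psi-\chi,\psi-\chi)$ is
isometric. So the row $(\frac12,\frac12)$ and its transpose are
contractions, and the column $\fH\to\fH^4$ with entries $\frac12$ is
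isometric.

Put $\mu=F(\frac12\id)$. Applying $F$ to the last column gives
$4\|\mu\xi\|^2=\|\xi\|^2$, so $\mu$ is injective. It commutes with every
$F(f)$. For contractions $f,g$, composing $f\oplus g$ with the row and its
transpose gives
\[
 F\bigl(\tfrac14(f+g)\bigr)=\mu^2\bigl(F(f)+F(g)\bigr).
\]
Taking $f=g=\id$ yields $\mu=2\mu^2$, so $\mu=\frac12$.

For $c\in\sS$ with $c^2\le1$, the scalar $z=(1+\im c)/(1-\im c)$ is
unitary, and $c\cdot\frac14(\im z+\im)=\frac14(z-1)$. Applying $F$ and
using \axiom{F1} gives $F(c\,\id)=c\,\id$. Hence the extension to bounded
intertwiners is well defined and multiplicative. The displayed formula
shows that it is additive, and \axiom{F1} that it commutes with $\im$.
\end{proof}

\begin{lemma}\label{InfLem}
For every intertwiner $f:\fH\to\fK$ over $\sS$, the map
$tf:\fH[t]\to\fK[t]$ is a contraction over $\sS[t]$.
\end{lemma}
\begin{proof}
It suffices to show that $\fH[t]$ with the product
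$\SP{\psi,\chi}-t^2\SP{f\psi,f\chi}$ is a representation, since $(tf,\id)$
is then a dilation. Let $a\in\mathcal P_n(\A)$ and
$\psi=\sum t^m\psi_m\in\fH^n[t]$. Coefficients with $a\psi_m=0$ contribute
neither to $\SP{\psi,a\psi}$ nor to $\SP{f\psi,af\psi}$. If $m$ is minimal
with $a\psi_m\ne0$, then the lowest term of
$\SP{\psi,a\psi}-t^2\SP{f\psi,af\psi}$ is $t^{2m}\SP{\psi_m,a\psi_m}$.
This is strictly positive, by the Cauchy--Schwarz inequality for
$\SP{\cdot,a\,\cdot}$. The same argument with $\id$ in place of $a$ shows
that the product is positive definite.
\end{proof}

\begin{proposition}\label{Extension}
For every $\sS$, the functor $F$ extends to an $\sS(\im)$-linear functor
on all intertwiners, with $F(f_\sT)=F(f)_\sT$ for all embeddings
$\sS\to\sT$. Isomorphisms of functors are natural for these extensions.
For $F=\Ind_\fX$ the extension is $f\mapsto1\otimes f$.
\end{proposition}
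\begin{proof}
Let $\mathsf K$ be the quotient field of $\sS[t]$. By Lemma~\ref{InfLem},
$f_{\mathsf K}$ is bounded, and $F(f_{\mathsf K})=t^{-1}F(tf)_{\mathsf K}$
maps $F(\fH)$ into $t^{-1}F(\fK)[t]$. The automorphism $t\mapsto2t$ of
$\mathsf K$ preserves the order and commutes with $f_{\mathsf K}$. It
therefore commutes with $F(f_{\mathsf K})$. So for $\xi\in F(\fH)$ the
Laurent polynomial $F(f_{\mathsf K})\xi$ is invariant under $t\mapsto2t$,
and hence constant.

Define $F(f)\xi$ to be this constant. Then
$F(f)_{\mathsf K}=F(f_{\mathsf K})$, so linearity and functoriality follow
from Lemma~\ref{FieldLem}. An embedding $\sS\to\sT$ extends to an
embedding $\sS[t]\to\sT[t]$, which gives $F(f_\sT)=F(f)_\sT$. The last two
assertions hold for contractions by the definition of $F(f)$, and pass to
all intertwiners by construction.
\end{proof}

\begin{corollary}\label{SpanCor}
Suppose $F$ satisfies \axiom{F2}. If the ranges of a family of
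intertwiners $f_k$ span $\fK$, then the ranges of the $F(f_k)$ span
$F(\fK)$.
\end{corollary}
\begin{proof}
By \axiom{F2} for the inclusions of the ranges, it suffices to treat one
surjective $f:\fH\to\fK$. Its graph $\Gamma$ and $\fH\oplus0$ span
$\fH\oplus\fK$. Since $(\id,f):\fH\to\Gamma$ is invertible, the image of
$F(\Gamma)$ in $F(\fH)\oplus F(\fK)$ is the graph of $F(f)$. By
\axiom{F2}, this graph and $F(\fH)\oplus0$ span. So $F(f)$ is onto.
\end{proof}

\section{A generic representation and the characterization of Rieffel
induction}
\label{EWSec}

Assume now that $\A$ has a faithful $^*$-representation $\fH_0$ over $\C$.
We may take $\fH_0$ in $\sRep(\A)$, since $a\A\fH_0=0$ implies
$aa^*\fH_0=0$ and hence $a=0$.

Well-order the set $\Lambda=\fH_0\times\fH_0$, and introduce variables
$t_\alpha$ for $\alpha=(\alpha_1,\alpha_2)\in\Lambda$. Compare two
monomials by their exponents at the largest index where they differ. This
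is a well-ordering, compatible with multiplication, with least element
$1$. Let $\sS^\sharp$ be the ring of all formal sums of monomials with
coefficients in $\sS$. It is ordered by the sign of the coefficient of the
least monomial that occurs. An embedding $\sS\to\sT$ induces an embedding
$\sS^\sharp\to\sT^\sharp$.

Sums $\sum_\alpha t_\alpha p_\alpha$ with $p_\alpha\in\sS^\sharp$ are
always defined. If all $p_\alpha\ge0$, such a sum is non-negative, and it
vanishes only if all $p_\alpha$ do.

Let $\epsilon:\sS^\sharp\to\sS$ be the constant term. It induces a map
$\epsilon:\fH_{\sS^\sharp}\to\fH$, $s\psi\mapsto\epsilon(s)\psi$, which is
well defined because $\|\epsilon\psi\|^2=\epsilon(\|\psi\|^2)$.

For $k,l\in\{1,2\}$ and $a\in\A$ put
\begin{equation}\label{Tau}
 \tau_{kl}(a)=\sum\nolimits_\alpha t_\alpha\SP{\alpha_k,a\alpha_l}
 \in\R^\sharp(\im).
\end{equation}
Equip $\R^\sharp(\im)\otimes_\C\A^2$ with the product that extends
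$\SP{v,w}=\sum\tau_{kl}(v_k^*w_l)$, and divide by the null vectors. The
result is a representation $\tilde\fG$ over $\R^\sharp$. Indeed, each
expression whose positivity is required has the form
$\sum t_\alpha p_\alpha$, with $p_\alpha$ the corresponding expression in
$(\fH_0)_{\R^\sharp}$. The coordinate maps $g_1,g_2:\A\to\tilde\fG$ satisfy
$\SP{g_k(a),g_l(b)}=\tau_{kl}(a^*b)$. Let $\fG$ be the subrepresentation
spanned by the range of $g=g_1$.

\begin{lemma}\label{FreeLem}
Let $\fH$ be a representation over $\sS$ and $f:\A\to\fH$ a $\C$-linear
left module map. There is a unique intertwiner
$\tilde f:\fG_{\sS^\sharp}\to\fH_{\sS^\sharp}$ with $\tilde fg=f$.
Likewise, for $a\in\A$ there is an intertwiner $\rho_a:\fG\to\fG$ with
$\rho_ag(b)=g(ba)$.
\end{lemma}
\begin{proof}
Let $a_1,\dots,a_n$ be linearly independent over $\C$, and suppose that
$\sum s_kg(a_k)=0$ with $s_k\in\sS^\sharp(\im)$. Then
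$\sum_\alpha t_\alpha\|\sum_ks_ka_k\alpha_1\|^2=0$. So
$\sum_ks_k\SP{\chi,a_k\psi}=0$ for all $\chi,\psi\in\fH_0$. By
faithfulness this linear system has rank $n$, and so all $s_k$ vanish.

For arbitrary $a_k$, choose a maximal independent subfamily and clear
denominators. We see that $\sum s_kg(a_k)=0$ forces $\sum s_k\otimes a_k$
to be annihilated by a non-zero element of $\C$. Since pre-Hilbert spaces
are torsion-free, both maps are well defined.
\end{proof}

Let $F$ satisfy \axiom{F1} and \axiom{F2}. For $\xi\in F(\fG)$ and $f$ as
in the lemma, define
\[
 x_\xi(f)=\epsilon\bigl(F(\tilde f)\xi\bigr)\in F(\fH).
\]
Here we use $F(\fG)\subseteq F(\fG_{\sS^\sharp})$ and
$F(\fH_{\sS^\sharp})=F(\fH)_{\sS^\sharp}$. For $\psi\in\fH$ we put
$r_\psi(a)=a\psi$ and write $x_\xi(\psi)=x_\xi(r_\psi)$.

\begin{lemma}\label{XLem}
\begin{enumerate}
\item $x_\xi(f)$ is $\sS(\im)$-linear in $f$, and
$x_\xi(uf)=F(u)x_\xi(f)$ for all intertwiners and all morphisms $u$.
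\item $x_{b\xi}(\psi)=bx_\xi(\psi)$ and
$x_{F(\rho_a)\xi}(\psi)=x_\xi(a\psi)$.
\item The vectors $x_\xi(\psi)$ span $F(\fH)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $f\mapsto\tilde f$ is linear. We have
$\widetilde{uf}=u_{\sS^\sharp}\tilde f$ for an intertwiner $u$, and
$\widetilde{uf}=\tilde f_{\sT^\sharp}$ for the canonical map
$u:\fH\to\fH_\sT$. Also
$\tilde r_\psi(\rho_a)_{\sS^\sharp}=\tilde r_{a\psi}$. So the first two
parts follow from Proposition~\ref{Extension}.

The ranges of the $\tilde r_\psi$ span $\fH_{\sS^\sharp}$. By
Corollary~\ref{SpanCor}, each $\eta\in F(\fH)$ can be written as
$\sum s_kF(\tilde r_{\psi_k})\xi_k$ with $s_k\in\sS^\sharp(\im)$ and
$\xi_k\in F(\fG)$. Now apply $\epsilon$.
\end{proof}

The next lemma produces an inner product with values in $\A$ itself.

\begin{lemma}\label{InnerLem}
For $x=x_\xi$ and $y=x_{\xi'}$ there is a unique $h\in\A$ such that
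$\SP{x(\psi),y(\chi)}=\SP{\psi,h\chi}$ for all representations $\fH$ over
all extensions and all $\psi,\chi\in\fH$.
\end{lemma}
\begin{proof}
Uniqueness follows from the faithfulness of $\fH_0$.

Consider pairs of module maps $f_1,f_2:\A\to\fH$, with $\fH$ over any
$\sS$, for which there are $\C$-linear maps $\omega_{kl}:\A\to\sS(\im)$
satisfying $\SP{f_k(a),f_l(b)}=\omega_{kl}(a^*b)$. Examples are
$(r_\psi,r_\chi)$, and $(g_1,g_2)$ with $\omega=\tau$. For $m\in M_2(\A)$
put $\omega(m)=\sum\omega_{kl}(m_{kl})$. By idempotency,
$\omega(m^*)=\overline{\omega(m)}$.

Let $\sS_\omega\subseteq\sS$ be the $\R$-subalgebra generated by all
$\re\omega(m)$. The $\sS_\omega(\im)$-span of $f_1(\A)+f_2(\A)$ is a
representation over $\sS_\omega$. Up to a unitary it is determined by
$\omega$, and its inclusion into $\fH$ is a morphism. By Lemma~\ref{XLem},
the number
\[
 \beta(\omega):=\SP{x(f_1),y(f_2)}
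\]
thus depends only on $\omega$ and lies in $\sS_\omega(\im)$. Moreover,
$\beta(\varphi\circ\omega)=\varphi(\beta(\omega))$ for embeddings
$\varphi$. Taking direct sums gives
$\beta(\omega+\omega')=\beta(\omega)+\beta(\omega')$.

In particular $\re\beta(\tau)$ is a polynomial over $\R$ in finitely many
$\re\tau(m)$, each of which is homogeneous of degree one in the
$t_\alpha$. The embedding $t_\alpha\mapsto2t_\alpha$ sends $\beta(\tau)$
to $\beta(2\tau)=2\beta(\tau)$. So only degree one occurs, and
$\re\beta(\tau)=\re\tau(m_0)$ for some $m_0\in M_2(\A)$.

Now let $\omega$ be arbitrary, over $\sS$. Applying the above to
$\omega+\tau$ over $\sS^\sharp$, we find $m_1,\dots,m_n$ and a polynomial
$p$ \emph{with coefficients in $\R$} such that
\begin{equation}\label{Generic}
 \re\beta(\omega)+\re\tau(m_0)
 =p\bigl(\re(\omega+\tau)(m_1),\dots,\re(\omega+\tau)(m_n)\bigr).
\end{equation}
If $\re\tau(m)=0$, then all expectation values of $m+m^*$ on $\fH_0^2$
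vanish. By polarization and faithfulness $m+m^*=0$, and so
$\re\omega(m)=0$. Thus every $\hat\R$-linear relation among
$\re\tau(m_0),\dots,\re\tau(m_n)$ also holds among the $\re\omega(m_j)$.

By linear algebra there are therefore $c_\alpha\in\hat\sS$, almost all
zero, such that substituting $t_\alpha=c_\alpha$ turns $\re\tau(m_j)$ into
$-\re\omega(m_j)$ for $j=0,\dots,n$. This substitution is a ring
homomorphism on series of bounded degree. Applied to \eqref{Generic}, it
gives
\[
 \re\beta(\omega)-\re\omega(m_0)=p(0)\in\R .
\]
This holds for all pairs. For the pair $(tf_1,tf_2)$ in $\fH[t]$ the left
side is multiplied by $t^2$, and it must still lie in $\R$. Hence
$\re\beta(\omega)=\re\omega(m_0)$.

Replacing $f_2$ by $-f_2$ shows that the diagonal entries of $m_0$
contribute zero. So $\re\beta(\omega)=\re\omega_{12}(h)$, where
$h=(m_0)_{12}+((m_0)_{21})^*$. Replacing $f_2$ by $\im f_2$ gives
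$\beta(\omega)=\omega_{12}(h)$. Finally take
$(f_1,f_2)=(r_\psi,r_\chi)$.
\end{proof}

\begin{lemma}\label{UniqueLem}
Let $\fX,\fX'$ be induction bimodules. Every isomorphism
$\theta:\Ind_\fX\to\Ind_{\fX'}$ equals $U\otimes1$ for a unique bimodule
isomorphism $U:\fX\to\fX'$, and $U$ preserves the inner products.
\end{lemma}
\begin{proof}
For $x=\sum x_ka_k\in\fX$, write
$\theta_\fG(\sum x_k\otimes g(a_k))=\sum s_l\,x'_l\otimes g(b_l)$. Apply
$1\otimes\tilde r_\psi$, which commutes with $\theta$ by
Proposition~\ref{Extension}, and then $\epsilon$. We obtain
\[
 \theta_\fH(x\otimes\psi)=U(x)\otimes\psi,\qquad
 U(x)=\sum\epsilon(s_l)x_l'b_l,
\]
for all $\fH$ and $\psi$. An element $x'\in\fX'$ is determined by the
vectors $x'\otimes\psi$ with $\psi\in\fH_0$, and an element of $\A$ by its
matrix coefficients on $\fH_0$. So $U$ is well defined and unique, and it
is an isometric bimodule map. The same construction for $\theta^{-1}$
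gives its inverse.
\end{proof}

\begin{theorem}\label{EW}
Let $\A$ have a faithful $^*$-representation. A functor
$F:\Rep(\A)\to\Rep(\B)$ is isomorphic to $\Ind_\fX$ for an induction
bimodule $\fX$ if and only if it satisfies \axiom{F1} and \axiom{F2}. The
bimodule is unique up to isometric isomorphism.
\end{theorem}
\begin{proof}
Necessity is Proposition~\ref{Forward}, and uniqueness is
Lemma~\ref{UniqueLem}.

Let $\fX_0$ be the quotient of $F(\fG)$ in which $\xi$ and $\xi'$ are
identified when $x_\xi(\psi)=x_{\xi'}(\psi)$ for all $\psi$ in all
representations. By Lemma~\ref{XLem} it is a bimodule, with
$(bxa)(\psi)=b\,x(a\psi)$. We have $\B\fX_0=\fX_0$ because
$\B F(\fG)=F(\fG)$. Put $\fX=\fX_0\A$, so that $\B\fX=\fX=\fX\A$.

Define $\SP{x,y}$ to be the element $h$ of Lemma~\ref{InnerLem}. The
uniqueness of $h$ gives the rules for an inner product. If $\SP{x,x}=0$,
then all $x(\psi)$ vanish, so $x=0$. Moreover,
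\begin{equation}\label{Iso}
 \sum\SP{\psi_k,\SP{x_k,x_l}\psi_l}=\Bigl\|\sum x_k(\psi_k)\Bigr\|^2\ge0.
\end{equation}
By Lemma~\ref{PosLem}, $\fX$ is an induction bimodule.

By \eqref{Iso}, $x\otimes\psi\mapsto x(\psi)$ is an isometric intertwiner
$\Ind_\fX(\fH)\to F(\fH)$. By Lemma~\ref{XLem} and $\A\fH=\fH$, it is onto
and commutes with all morphisms.
\end{proof}

\section{Formal Morita equivalence and equivalence of categories}
\label{MoritaSec}

For equivalences, \axiom{F2} is automatic. This leads to the main result.
The implication from invertible bimodules to equivalence bimodules in its
proof has a counterpart in \cite[Sect.~6]{BW05}.

\begin{theorem}\label{Morita}
Let $\A,\B$ be idempotent $^*$-algebras over $\C$ with faithful
$^*$-representations. They are formally Morita equivalent if and only if
there is a linear equivalence $\Rep(\A)\to\Rep(\B)$. Every linear
equivalence is isomorphic to $\Ind_\fX$ for an induction bimodule $\fX$,
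unique up to isometric isomorphism, and $\fX$ is a non-degenerate
equivalence bimodule.
\end{theorem}
\begin{proof}
One direction is Proposition~\ref{Forward}. Let $F$ be a linear
equivalence. Its inverse is linear as well. The ranges of a family of
morphisms into $(\sT,\fK)$ fail to span exactly when all of them factor
through a common non-invertible morphism with $\varphi=\id_\sT$.
Equivalences preserve this property, so $F$ and its inverse satisfy
\axiom{F2}. By Theorem~\ref{EW} they are isomorphic to $\Ind_\fX$ and
$\Ind_\fY$ for induction bimodules $\fX$ and $\fY$.

The identity functor of $\Rep(\A)$ is induced by $\A$ with the product
$a^*b$. The composite $\Ind_\fY\Ind_\fX$ is induced by
$\fY\otimes_\B\fX$ with the product $\SP{x,\SP{y,y'}x'}$, divided by its
degeneracy space. Choose isomorphisms $\theta:\Ind_\fY\Ind_\fX\to\id$ and
$\theta':\Ind_\fX\Ind_\fY\to\id$ such that
$\Ind_\fX\theta=\theta'\Ind_\fX$, as is possible for any equivalence.
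Lemma~\ref{UniqueLem} turns them into surjective bimodule maps
\[
 \fY\otimes_\B\fX\to\A,\quad y\otimes x\mapsto yx,\qquad
 \fX\otimes_\A\fY\to\B,\quad x\otimes y\mapsto xy,
\]
which satisfy
\begin{equation}\label{Context}
 \SP{x,\SP{y,y'}x'}=(yx)^*(y'x'),\qquad x(yx')=(xy)x'.
\end{equation}
The first identity shows that $\fX$ is full. Its analogue for $\theta'$
shows that $\fY$ is full.

Therefore $\fX=\B\fX$ is spanned by the elements $z=\SP{y',y}x$. For such
$z$, \eqref{Context} gives $\SP{z,x'}=\tilde zx'$ with
$\tilde z=(yx)^*y'$, and these $\tilde z$ span $\A\fY=\fY$. The operator
$\Theta_{w,z}:x'\mapsto w\SP{z,x'}$ is then left multiplication by
$w\tilde z\in\B$, and these elements span $\B$. The action of $\B$ on
$\fX$ is faithful: $b\fX=0$ implies $b\B=0$, so $bb^*=0$ and $b=0$.

We may thus define $\BSP{w,z}$, for all $w,z\in\fX$, as the element of
$\B$ that acts as $\Theta_{w,z}$. Since $\Theta_{z,w}$ is the unique
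adjoint of $\Theta_{w,z}$, this gives a full inner product on $\bar\fX$
with $\BSP{w,z}x=w\SP{z,x}$.

It remains to check its positivity. For $x\in\fX$ define
$x^\dagger:\Ind_\fX(\fH)\to\fH$ by
$x^\dagger(x'\otimes\psi)=\SP{x,x'}\psi$. For $\eta_k\in\Ind_\fX(\fH)$ we
have
\[
 \sum\SP{\eta_k,\BSP{x_k,x_l}\eta_l}
 =\Bigl\|\sum x_l^\dagger\eta_l\Bigr\|^2\ge0 .
\]
Every object of $\sRep(\B)$ is unitarily equivalent to some
$\Ind_\fX(\fH)$, and $\bar\fX\B=\bar\fX$. Lemma~\ref{PosLem} now gives
positivity and \axiom{P} for $\bar\fX$. Finally, non-degeneracy in the
sense of \cite[Def.~5.9]{BW} means $\B\fX=\fX=\fX\A$.
\end{proof}

Let $\mathcal J(\A)$ be the intersection of the kernels of all
$^*$-representations of $\A$ over $\C$. This is the minimal ideal of
\cite{BW01}.

\begin{corollary}\label{NoFaith}
For arbitrary idempotent $^*$-algebras $\A$ and $\B$, there is a linear
equivalence $\Rep(\A)\to\Rep(\B)$ if and only if $\A/\mathcal J(\A)$ and
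$\B/\mathcal J(\B)$ are formally Morita equivalent.
\end{corollary}
\begin{proof}
For $a\in\mathcal J(\A)$ we have $-a^*a\in\mathcal P_1(\A)$. So $a$ acts
as zero in every representation over every extension. The quotient map
sends $\mathcal P_n(\A)$ into $\mathcal P_n(\A/\mathcal J(\A))$.
Conversely, if $m$ lifts an element of the latter, then
$m+m^*\in\mathcal P_n(\A)$. Thus $\Rep(\A)=\Rep(\A/\mathcal J(\A))$. The
quotient has a faithful $^*$-representation, so Theorem~\ref{Morita}
applies.
\end{proof}

By Lemma~\ref{PosLem}, both inner products of the bimodule in
Theorem~\ref{Morita} are completely positive. It is therefore a strong
equivalence bimodule in the sense of \cite{BW05}. Conversely, completely
positive inner products have property \axiom{P}. So we obtain:

\begin{corollary}
If $\A$ has a faithful $^*$-representation, then $\fX\mapsto\Ind_\fX$
identifies the strong Picard group of $\A$ with the group of isomorphism
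classes of linear self-equivalences of $\Rep(\A)$.
\end{corollary}

Theorem~\ref{Morita} applies to Hermitian star products on arbitrary
Poisson manifolds. These are positive deformations \cite{BW05b}, and hence
have faithful $^*$-representations by \cite[Prop.~4.2]{BW00} and
\cite[Prop.~2.8]{BW}. It also applies to Pedersen ideals of
$C^*$-algebras, whose formal Morita equivalence amounts to strong Morita
equivalence of the $C^*$-algebras \cite[Sect.~3]{BW01}.

\section{Adjointable isometries and the classical limit}
\label{AdSec}

We now restrict the intertwiners to adjointable isometries, and in
exchange admit non-injective changes of rings such as the classical limit
$t\mapsto0$.

Let $\Repad(\A)$ have the same objects as $\Rep(\A)$. A morphism
$(\sS,\fH)\to(\sT,\fK)$ consists of an arbitrary homomorphism $\varphi$
and a module map $u$ with $\SP{u\psi,u\chi}=\varphi(\SP{\psi,\chi})$, such
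that the $\sT$-span of $u(\fH)$ is an orthogonal direct summand of $\fK$.
For $\varphi=\id$ these are the adjointable isometric intertwiners.
Functors, \axiom{F1} and \axiom{F2'} are defined as before.

Let $F:\Repad(\A)\to\Repad(\B)$ satisfy \axiom{F1} and \axiom{F2'}. It
preserves morphisms whose range spans the target. It also satisfies
$F(\fH_\sT)=F(\fH)_\sT$ and \eqref{Sum}, by the argument of
Section~\ref{ExtSec}.

For an isometric intertwiner $j:\fN\to\fH$ over $\sS$, consider the Rees
module
\[
 \fL_j=j(\fN)+t\fH[t]\subseteq\fH[t],
\]
a representation over $\sS[t]$. There are two morphisms with spanning
range: the inclusion $\fL_j\to\fH[t^{\pm1}]$, and the classical limit
$p:\fL_j\to\fN$ over $t\mapsto0$.

The first embeds $F(\fL_j)$ in $F(\fH)[t^{\pm1}]$. Since all norms in
$F(\fL_j)$ lie in $\sS[t]$, in fact $F(\fL_j)\subseteq F(\fH)[t]$. The map
$F(p)$ is onto, and $\|F(p)\xi\|^2=\|\xi(0)\|^2$. Hence
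\begin{equation}\label{Hat}
 \hat F(j)\bigl(F(p)\xi\bigr)=\xi(0),\qquad\xi\in F(\fL_j),
\end{equation}
defines an isometric intertwiner $\hat F(j):F(\fN)\to F(\fH)$.

\begin{lemma}\label{HatLem}
Formula \eqref{Hat} defines a functor $\hat F:\Rep(\A)\to\Rep(\B)$ with
\axiom{F1} and \axiom{F2'}. It agrees with $F$ on the morphisms common to
both categories.
\end{lemma}
\begin{proof}
Extension of scalars, unitaries and inclusions of summands induce
morphisms between the Rees modules, which commute with the two maps above.
Applying $F$ gives
\[
 \hat F(j_\sT)=\hat F(j)_\sT,\qquad \hat F(vju)=F(v)\hat F(j)F(u),\qquad
 \hat F(j\oplus j')=\hat F(j)\oplus\hat F(j')
\]
for unitaries $u,v$. Also $\hat F(\id)=\id$. So $\hat F=F$ on adjointable
isometries. Every morphism of $\Rep(\A)$ is an extension of scalars
followed by an isometry, so it remains to prove
$\hat F(k)\hat F(j)=\hat F(kj)$ for isometries $j:\fN\to\fH$ and
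$k:\fH\to\fK$.

The map $k$ induces an isometry $\fL_j\to\fL_{kj}$ over $\sS[t]$, which
becomes $k[t^{\pm1}]$ on inverting $t$. Since $\hat F$ commutes with
extension of scalars, $\hat F(k)[t]$ maps $F(\fL_j)$ into $F(\fL_{kj})$.
Setting $t=0$ gives
\begin{equation}\label{Range}
 \hat F(k)\ran\hat F(j)\subseteq\ran\hat F(kj).
\end{equation}

To prove the identity we may extend scalars and assume that $\sS$ is a
field. Then $\fN\oplus\fN$ is the orthogonal sum of the diagonal and the
antidiagonal. The functor $F$ maps the flip of the two summands to the
flip. So, if $\delta$ is the inclusion of the diagonal, $\ran F(\delta)$ is
the diagonal of $F(\fN)\oplus F(\fN)$.

Apply \eqref{Range} successively with $\id\oplus j$, $\id\oplus k$ and
$kj\oplus\id$. For $\xi\in F(\fN)$ this gives
\[
 \bigl(\hat F(kj)\xi,\hat F(k)\hat F(j)\xi\bigr)
 \in\ran\hat F\bigl((kj\oplus kj)\delta\bigr).
\]
The flip fixes $(kj\oplus kj)\delta$, and hence fixes this range
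pointwise. So the two components are equal.
\end{proof}

Proposition~\ref{Extension} now extends $\hat F$ to all intertwiners. For
a subrepresentation $\fN\subseteq\fH$, we identify $F(\fN)$ with its image
in $F(\fH)$.

\begin{lemma}\label{ExactLem}
The functor $\hat F$ satisfies \axiom{F2}.
\end{lemma}
\begin{proof}
It suffices to show that $\hat F$ preserves surjective intertwiners and
arbitrary direct sums.

\emph{Step 1.} For $\fN\subseteq\fH$ over any $\sS$, and $0<s\in\sS$, we
claim that
\begin{equation}\label{Mod}
 F(\fN+s\fH)\subseteq F(\fN)+sF(\fH).
\end{equation}
The embedding $\sS[t]\to\sS[v^{\pm1}]$, $t\mapsto sv$, carries
$\fL=\fN+t\fH[t]$ to a spanning subset of $(\fN+s\fH)[v^{\pm1}]$. Thus
$F(\fN+s\fH)[v^{\pm1}]$ is spanned by the $\xi(sv)$ with $\xi\in F(\fL)$.
By \eqref{Hat}, $\xi(0)\in F(\fN)$. So all coefficients of $\xi(sv)$ lie
in $F(\fN)+sF(\fH)$, which proves \eqref{Mod}.

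\emph{Step 2.} Let $f:\fE\to\fH$ be onto. Over $\sS[t]$ put
$\fK=\fH[t]\oplus t\fE[t]$, and let $\fN$ be the range of
$(f,t):\fE[t]\to\fK$. The map $q:\fK\to\fH$, $(\psi,e)\mapsto\psi(0)$, is a
morphism over $t\mapsto0$, and $q(\fN)=\fH$.

On the first summand, $F(q)$ is evaluation at $t=0$. On the second it
vanishes, since there $q$ factors through the zero representation. Hence
$F(q)F(\fN)=\ran\hat F(f)$.

Extend scalars to $(\sS[s])[t]$ and put $\fL=\fN[s]+s\fK[s]$. Setting
$t=0$ gives a surjective morphism $\fL\to\fH[s]$. Its composite with
$\fH[s]\to\fH[s^{\pm1}]$ equals the composite of
$\fL\to\fK[s^{\pm1}]$ with $q[s^{\pm1}]$. All four maps are morphisms of
$\Repad(\A)$, because their ranges span. Therefore $F(q)[s^{\pm1}]$ maps
$F(\fL)$ onto $F(\fH)[s]$.

By \eqref{Mod}, $F(\fL)\subseteq F(\fN)[s]+sF(\fK)[s]$. Comparing the
coefficients of $s^0$ gives $F(q)F(\fN)=F(\fH)$. So $\hat F(f)$ is onto.

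\emph{Step 3.} Let $\fH=\bigoplus_{k\in I}\fH_k$ and $\xi\in F(\fH)$. Order
$\sT=\sS[t_k:k\in I]$ as in Section~\ref{EWSec}, and let
$d=\bigoplus t_k\id$ on $\fH_\sT$. The polynomial $\hat F(d)\xi$ involves
only variables $t_k$ with $k$ in a finite set $I_0$.

The embedding $\sT\to\sT$ that doubles all other variables fixes both
$\xi$ and $\hat F(d)\xi$. It transforms $d$ into $d+d(\id-e)$, where $e$
is the projection onto $\bigoplus_{k\in I_0}\fH_k$. Hence
$\hat F(d)\hat F(\id-e)\xi=0$. Since $d$ is invertible over $\hat\sT$, the
map $\hat F(d)$ is injective. So
$\xi=\hat F(e)\xi\in\sum_{k\in I_0}F(\fH_k)$.
\end{proof}

\begin{theorem}\label{AdTheo}
Let $\A$ have a faithful $^*$-representation.
\begin{enumerate}
\item If $F:\Repad(\A)\to\Repad(\B)$ satisfies \axiom{F1} and
\axiom{F2'}, then there are an induction bimodule $\fX$ and unitaries
$F(\fH)\cong\Ind_\fX(\fH)$ that are natural for all morphisms with
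$\varphi$ injective.
\item If $\B$ also has a faithful $^*$-representation, then $\A$ and $\B$
are formally Morita equivalent if and only if there is a linear
equivalence $\Repad(\A)\to\Repad(\B)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first part follows from Lemmas~\ref{HatLem} and~\ref{ExactLem} and
Theorem~\ref{EW}.

If $\fX$ is an equivalence bimodule, the formulas of
Proposition~\ref{Forward} define a linear equivalence of the categories
$\Repad$ as well.

Conversely, let $F$ be a linear equivalence with inverse $G$. Take two
morphisms with orthogonal ranges that span their target. By \axiom{F1},
their images under $F$ have orthogonal ranges, which therefore span an
orthogonal summand. If this summand were proper, applying $G$ would factor
both original morphisms through a common non-invertible isometric
intertwiner. This is impossible. So $F$, and likewise $G$, satisfies
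\axiom{F2'}.

By Corollary~\ref{SpanCor}, $F(\fL_j)=\ran\hat F(j)+tF(\fH)[t]$, which is
the Rees module of $\hat F(j)$. By \eqref{Hat}, $F(p)$ is its classical
limit map. Hence $\widehat{GF}=\hat G\hat F$, and similarly
$\widehat{FG}=\hat F\hat G$. Construction \eqref{Hat} respects
isomorphisms of functors. So $\hat F$ is a linear equivalence, and
Theorem~\ref{Morita} applies.
\end{proof}

In particular, consider linear $^*$-equivalences between the categories
with all adjointable intertwiners as morphisms, given over every $\sS$ and
commuting coherently with all changes of rings. They restrict to an
equivalence of the categories $\Repad$, and so they too imply formal
Morita equivalence.

\section{Necessity of the hypotheses}
\label{ExSec}

One would like Theorem~\ref{Morita} to hold for the single category
$\sRep(\A)$. We show that it does not, even for $\C=\mathbb C$. Let
\[
 \A=\mathbb C[x,y_1,y_2,y_3]\big/
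 \bigl(y_1^2+y_2^2+y_3^2+(x^2-1)(x^2-4)\bigr),
\]
with Hermitian generators. The set $K$ of real points consists of two
$3$-spheres, on which $1\le x\le2$ and $-2\le x\le-1$ respectively. With
the Pauli matrices $\sigma_k$, put
\[
 Y=\sum y_k\sigma_k,\qquad
 H=\begin{pmatrix}x&Y\\Y&5x-x^3\end{pmatrix}\in M_4(\A).
\]
The blocks commute, and $x(5x-x^3)-Y^2=4$. So $H$ is invertible, and
$h=\operatorname{sgn}(x)H$ is positive definite on $K$. Let $\B$ be
$M_4(\A)$ with the involution $b^\dagger=H^{-1}b^*H$.

\begin{proposition}\label{Counter}
The finitely generated unital $^*$-algebras $\A$ and $\B$ have faithful
states. The categories $\sRep(\A)$ and $\sRep(\B)$ are linearly
equivalent, with isometric or with adjointable intertwiners. But $\A$ and
$\B$ are not formally Morita equivalent.
\end{proposition}
\begin{proof}
The defining polynomial is irreducible and has smooth real zeros, so
$\A\subseteq C(K)$. The algebra $M_4(C(K))$ is a $C^*$-algebra for $*$. It
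is also one for $b^\dagger=h^{-1}b^*h$, by conjugation with $h^{1/2}$. The
element $h$ is positive and invertible for both structures. Thus $\A$ and
$\B$ lie in separable $C^*$-algebras, and have faithful states.

The defining relation reads $\sum y_k^2+(x^2-\frac52)^2=\frac94$. So in any
$^*$-representation of $\A$ the generators are bounded, with joint
spectrum in $K$. Now take a $^*$-representation of $M_4(\A)$, for either
involution. The coefficients
$\SP{\psi,b\chi}=\sum\SP{\psi,b_{kl}e_{kl}\chi}$ are continuous in $b$ for
the supremum norm. Vector functionals therefore extend to positive
functionals on $M_4(C(K))$. Consequently the representation extends to
this $C^*$-algebra, acting on the completion.

Replacing $\SP{\psi,\chi}$ by $\SP{\psi,h\chi}$ turns representations for
$*$ into representations for $\dagger$. Using $h^{-1}$ reverses this.
Approximating $h^{\pm1}$ uniformly by elements of $M_4(\A)$ shows that
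isometries and adjoints of intertwiners are unchanged. Hence
$\sRep(\B)\cong\sRep(M_4(\A),*)$. The latter is equivalent to $\sRep(\A)$,
by induction with $\A^4$.

The element $u=y_1+\im y_2$ is prime in $\A$, and
$\A[u^{-1}]=\mathbb C[x,y_3,u^{\pm1}]$. By Nagata's criterion $\A$ is
factorial, so its invertible modules are free. Its units are of the form
$cu^k$ with $c\in\mathbb C$, and hence constant.

Suppose $\fX$ is an equivalence bimodule. We may assume that the units act
as the identity \cite[Rem.~5.18]{BW}. Then $\fX$ is a ring-theoretic
Morita bimodule, and the isomorphism of centers which it induces preserves
the involution \cite[Props.~7.2 and 7.6]{BW}. After twisting by a
$^*$-automorphism of $\A$, the two actions of $\A$ on $\fX$ agree. So $\fX$
is $\A^4$ tensored with an invertible module, that is, $\fX\cong\A^4$.

Write $\SP{v,w}=v^*H'w$. The rule $\SP{v,bw}=\SP{b^\dagger v,w}$ says that
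$H^{-1}H'$ is central. Thus $H'=cH$ with $c=c^*\in\A$. By fullness $c$ is
a unit, so it is a non-zero real constant. Then $\SP{e_1,e_1}=cx$ is
negative on one of the two spheres, which contradicts positivity.
\end{proof}

\begin{remark}\label{NonIdem}\rm
Idempotency is needed as well. Let $\A=x\mathbb C[x]$ and
$\B=\mathbb C[x^{\pm1}]$, with $x=x^*$. If $\A\fH=\fH$, then $x$ is
surjective and Hermitian on $\fH$, hence bijective. Condition \eqref{Pos}
is automatic for both algebras, because a matrix polynomial that is
positive semi-definite on $\mathbb R$ is a sum of Hermitian squares. So
$\Rep(\A)=\Rep(\B)$. But an equivalence bimodule $\fX$ would give
$\A^2=\SP{\fX,\B\fX}=\SP{\fX,\B^2\fX}=\A^3$, where products denote spans.
This is false.
\end{remark}

\section{Conclusion and further questions}

For idempotent $^*$-algebras, representation theory over all ordered
extensions determines exactly the formal Morita class of the quotient by
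the minimal ideal. The functors involved are exactly the Rieffel
inductions. Proposition~\ref{Counter} shows what can be lost over a fixed
ring: there the functor is induced by an inner product with values in
$C(K)$, which cannot be replaced by one with values in $\A$.

Two questions are left open here. First, Theorem~\ref{AdTheo} uses
adjointable isometries. We do not know whether the groupoids of unitary
intertwiners, with changes of rings but without direct sums, already
determine the formal Morita class. Second, our proofs use extensions whose
size depends on the algebra. It would be interesting to know for which
algebras a fixed, small family of extensions suffices.

\begin{small}
\begin{thebibliography}{99}

\bibitem{Ara} P.~Ara, \emph{Morita equivalence for rings with involution},
Algebr. Represent. Theory \textbf{2} (1999), 227--247.

\bibitem{Ble} D.~P.~Blecher, \emph{On Morita's fundamental theorem for
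$C^*$-algebras}, Math. Scand. \textbf{88} (2001), 137--153.

\bibitem{BW} H.~Bursztyn, S.~Waldmann, \emph{Algebraic Rieffel induction,
formal Morita equivalence, and applications to deformation quantization},
J. Geom. Phys. \textbf{37} (2001), 307--364; arXiv:math/9912182.

\bibitem{BW00} H.~Bursztyn, S.~Waldmann, \emph{On positive deformations of
$^*$-algebras}, in: Conf\'erence Mosh\'e Flato 1999, Vol.~II, Kluwer,
2000, 69--80.

\bibitem{BW01} H.~Bursztyn, S.~Waldmann, \emph{$^*$-Ideals and formal
Morita equivalence of $^*$-algebras}, Internat. J. Math. \textbf{12}
(2001), 555--577.

\bibitem{BW05} H.~Bursztyn, S.~Waldmann, \emph{Completely positive inner
products and strong Morita equivalence}, Pacific J. Math. \textbf{222}
(2005), 201--236.

\bibitem{BW05b} H.~Bursztyn, S.~Waldmann, \emph{Hermitian star products
are completely positive deformations}, Lett. Math. Phys. \textbf{72}
(2005), 143--152.

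\bibitem{Eil} S.~Eilenberg, \emph{Abstract description of some basic
functors}, J. Indian Math. Soc. \textbf{24} (1960), 231--234.

\bibitem{Mey} R.~Meyer, \emph{Representations of $^*$-algebras by
unbounded operators: $C^*$-hulls, local--global principle, and induction},
Doc. Math. \textbf{22} (2017), 1375--1466.

\bibitem{NT} T.~Netzer, A.~Thom, \emph{Real closed separation theorems and
applications to group algebras}, Pacific J. Math. \textbf{263} (2013),
435--452.

\bibitem{Pow} R.~T.~Powers, \emph{Selfadjoint algebras of unbounded
operators II}, Trans. Amer. Math. Soc. \textbf{187} (1974), 261--293.

\bibitem{Rie} M.~A.~Rieffel, \emph{Morita equivalence for $C^*$-algebras
and $W^*$-algebras}, J. Pure Appl. Algebra \textbf{5} (1974), 51--96.

\bibitem{Roby} N.~Roby, \emph{Lois polynomes et lois formelles en
th\'eorie des modules}, Ann. Sci. \'Ecole Norm. Sup. \textbf{80} (1963),
213--348.

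\bibitem{Watts} C.~E.~Watts, \emph{Intrinsic characterizations of some
additive functors}, Proc. Amer. Math. Soc. \textbf{11} (1960), 5--8.

\end{thebibliography}
\end{small}

\end{document}
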